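\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\calP}{\mathcal P}
\newcommand{\conv}{\mathsf{Conv}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ind}{\mathbf I}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial-Time Persuasion of Risk-Conscious Agents:\\ A Branching Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the persuasion of a receiver whose utility is nonlinear in her belief. Anunrojwong, Iyer, and Lingenbrink reduced this problem to a convex program over implicitly defined convex hulls, for which the best general approximation scheme takes quasi-polynomial time. We give a polynomial-time scheme for every continuous preference over lotteries, with any number of actions and any sender utility. The sender obtains at least her optimal payoff, and each recommendation is $\eps$-optimal for the receiver. If there are $n$ states and the utility of an action can be read from $d$ distribution functions known to accuracy $\delta$, the running time is $n^{O(\delta^{-2}\log 2d)}$ times a fixed polynomial. This exponent is optimal under the exponential time hypothesis, and exact obedience is NP-hard even for mean-standard deviation utility. Finally, we show that a preference admits linear programs whose size has an exponent independent of $\eps$, or a bounded number of signals per action, if and only if it is quasiconvex.
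\end{abstract}

\section{Introduction}

A platform that shares information with its users often faces people who dislike variance, guard against a worst case, or overweight rare events. Anunrojwong, Iyer, and Lingenbrink (2024), hereafter [AIL], call such receivers \emph{risk-conscious}. Their main theorem expresses the optimal persuasion of a risk-conscious receiver as a convex program. Its constraints involve $\conv(\calP_a)$, where $\calP_a$ is the set of beliefs at which action $a$ is optimal.

That theorem yields an algorithm only when these convex hulls can be handled. [AIL] describe the relevant hull, and obtain a linear program, when there are two actions, the sender always favors the same one, and the beliefs at which the receiver refuses it form a convex set. Our goal is to solve the program without these three restrictions, and to determine what it costs to do so.

\subsection{Challenges and Opportunities}

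The difficulty is that each alternative action can cut $\calP_a$ into more pieces.

\begin{example}
Let the states be vectors $\omega\in\{\pm1\}^N$, and let $0<\alpha<1$. Action $a$ pays zero. Action $b_i$ pays $\alpha+\omega_i$ in one scenario and $\alpha-\omega_i$ in another, and the receiver evaluates it by the smaller expectation. Then $a$ is optimal exactly when $|\E_\mu\omega_i|\ge\alpha$ for all $i$, so $\calP_a$ has $2^N$ components.
\end{example}

With general payoff vectors in place of the coordinates $\omega_i$, the pieces are too many to list. Observe, however, that a wrong guess is informative. If $b_i$ is clearly better than $a$ at a trial belief, then every belief in $\calP_a$ gives $\omega_i$ either a clearly larger or a clearly smaller mean. We try both corrections. The right one reduces a relative entropy that starts at no more than $\ln n$, so the search tree has logarithmic depth however many actions there are.

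\subsection{Main Contributions}

Our main result, Theorem~\ref{thm:main}, solves the program of [AIL] in polynomial time for every continuous preference over lotteries. The sender loses nothing, and obedience is relaxed by an arbitrary constant $\eps>0$. Table~\ref{tab} gives examples.

Section~\ref{sec:limits} shows that the theorem is sharp. Under the exponential time hypothesis, its exponent is optimal up to a constant factor (Theorem~\ref{thm:lower}). Unless $\mathrm P=\mathrm{NP}$, the relaxation cannot be dropped, even for the leading example of [AIL] (Proposition~\ref{prop:np}).

Section~\ref{sec:qc} determines how far the linear programming approach of [AIL] extends. With many actions, approximate linear programs of fixed polynomial size exist precisely for the quasiconvex preferences (Theorem~\ref{thm:qc}). This characterization needs no complexity assumption.

\begin{table}[t]
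\centering
\caption{Order of the exponent of $n$ in the running time, for $n$ states, $m$ actions, and bounded payoff tables.}\label{tab}
\begin{tabular}{lcc}
\toprule
Receiver & By sampling & This paper\\
\midrule
Maximin, $d\ge2$ scenarios & $\eps^{-2}\log(md)$ & $\eps^{-2}\log d$ (optimal)\\
Cumulative prospect theory, Lipschitz weights & $\eps^{-2}\log(mn)$ & $\eps^{-2}$\\
Mean-standard deviation & $\eps^{-4}\log m$ & $1$\\
Any fixed continuous preference & $C_\eps\log m$ & $C_\eps$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Literature Review}

The model is that of Kamenica and Gentzkow (2011), as extended by [AIL]. The closest later work is Chen (2026), who gives an exact linear program for conditional value-at-risk and other listed maxima of affine functions, and proves NP-hardness for succinctly described maxima. For utilities that are Lipschitz in $D$ bounded statistics, counted over \emph{all} actions, Chen obtains our guarantee in time $n^{O(\eps^{-2}\log D)}$ times a polynomial. This is quasi-polynomial when the number of actions grows with $n$. The proof uses the sampling method of Alth\"ofer (1994) and Lipton et al.\ (2003). Cheng et al.\ (2015) remove the logarithm from that method for noise-stable objectives, but a conjunction of $m$ obedience constraints is not noise stable.

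Several of our tools are known. Correcting a distribution by multiplicative weights, with relative entropy as the potential, follows Hardt and Rothblum (2010). Enumerating the unknown feedback of a short iterative procedure appears in B\u{a}doiu et al.\ (2002). Bhaskar et al.\ (2016) reduce signaling to a single-posterior problem by duality, and we run the ellipsoid method with an inexact oracle in the manner of Carr and Vempala (2002). Our lower bounds use majority random access codes (Ambainis et al.\ 2008), the hardness of one concave quadratic term found by Pardalos and Vavasis (1991), and the nonnegative rank bound of Braun et al.\ (2015).

\section{Model}

\subsection{Setup}

There is a set $\Omega$ of $n\ge2$ states, a prior $\mu^*\in\Delta(\Omega)$, and a set $A$ of $m$ actions. The sender's payoffs from action $a$ form a vector $v_a\in\mathbb Q^\Omega$. The receiver's utility from $a$ at belief $\mu$ is $\rho(\mu,a)$. All data are rational, $I$ is the input length, and $e_\omega$ is the point mass at $\omega$. For real $\eps$, let
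\[
\calP_a^\eps=\{\mu\in\Delta(\Omega):\rho(\mu,a)+\eps\ge\rho(\mu,b)\text{ for all }b\ne a\},\qquad \calP_a=\calP_a^0 .
\]

A \emph{scheme} is a finite list of signals $(p_i,\mu_i,a_i)$ with $p_i>0$ and $\sum_ip_i\mu_i=\mu^*$. Signal $i$ has probability $p_i$, induces the posterior $\mu_i$, and recommends $a_i$. The \emph{value} of the scheme is $\sum_ip_i\ip{v_{a_i}}{\mu_i}$. It is \emph{$\eps$-obedient} if $\mu_i\in\calP_{a_i}^\eps$ for all $i$.

Theorem~1 of [AIL] states that, when the sets $\calP_a$ are closed, the sender's optimal payoff is
\begin{equation}\label{eq:ail}
V=\max\Big\{\sum_a\ip{v_a}{t_a}:\ \sum_at_a=\mu^*,\ \ t_a\in\conv(\calP_a\cup\{\mathbf 0\})\text{ for all }a\Big\}.
\end{equation}
Decomposing each $t_a$ shows that $V$ is the largest value of a $0$-obedient scheme. An \emph{$\eps$-solution} of \eqref{eq:ail} is an $\eps$-obedient scheme of value at least $V$.

\subsection{Tests and Stability}

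A \emph{test} is a vector $f\in[0,1]^\Omega$, and a \emph{chain} is a finite set of tests that is totally ordered coordinatewise. A single test measures an expectation. A chain can measure a whole distribution function, since the tests $\omega\mapsto\Prob(X>x\mid\omega)$ are monotone in $x$.

\begin{definition}
The receiver is \emph{$(d,\delta,\eps)$-stable} if the input lists at most $d$ chains for each action $a$, with union $\mathcal T_a$, such that
\[
\max_{f\in\mathcal T_a}|\ip f{\mu-\nu}|\le\delta\quad\Longrightarrow\quad|\rho(\mu,a)-\rho(\nu,a)|\le\eps/8,
\]
and $\rho$ can be evaluated to within $\eps/8$ in polynomial time. We take $1/\delta$ to be an integer.
\end{definition}

For bounded payoffs, the maximin utility $\min_{\theta\le d}\E_\mu[u(\omega,a;\theta)]$ needs $d$ single tests and $\delta=\Theta(\eps)$. The cumulative prospect theory utility of a payoff $X\in[-1,1]$ is
\[
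\int_0^1w^+(\Prob_\mu(X>x))\,dx-\int_{-1}^0w^-(\Prob_\mu(X\le x))\,dx .
\]
It needs one chain, with $\delta$ determined by the moduli of continuity of $w^\pm$.

\subsection{Preferences over Lotteries}\label{sec:lot}

Let $\mathcal X$ be a unit cube of fixed dimension, and let $R:\Delta(\mathcal X)\to\mathbb R$ be weakly continuous. An \emph{$R$-instance} lists finitely supported lotteries $F_{\omega,a}$ and sets
\[
\rho(\mu,a)=R(F_{\mu,a}),\qquad F_{\mu,a}=\sum_\omega\mu(\omega)F_{\omega,a}.
\]
For every $\eta>0$ there are a finite vector $\Phi$ of moments and a $\delta>0$ such that
\begin{equation}\label{eq:mom}
\|\Phi(F)-\Phi(G)\|_\infty\le\delta\quad\Longrightarrow\quad|R(F)-R(G)|\le\eta .
\end{equation}
Otherwise, compactness of $\Delta(\mathcal X)$ would give two lotteries with all moments equal and different utilities. This is impossible, because moments determine a measure on a cube.

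Take $\eta=\eps/16$, and use the moments of $F_{\omega,a}$ as tests. A finite table, indexed by a $\delta$-grid of moment vectors, evaluates $R$ to within $\eps/8$. Hence all $R$-instances are $(d,\delta,\eps)$-stable, with $d$ and $\delta$ depending only on $R$ and $\eps$. In statements about $R$-instances, algorithms may depend on $R$ and $\eps$.

\section{Towards a Polynomial-Time Algorithm}\label{sec:alg}

We optimize over $\conv(\calP_a)$ without ever describing it. The proofs for this section are in Appendix~\ref{ap:alg}.

\subsection{Learning from a Rejected Belief}

The algorithm uses the receiver's utility only through the following procedure.

\begin{definition}
A \emph{$(D,\delta)$-audit} of a set $S\subseteq\Delta(\Omega)$ is a polynomial-time procedure that, given a belief $\nu$, either accepts it or names at most $D$ chains from the input. In the latter case, every $\mu\in S$ must satisfy $|\ip f{\mu-\nu}|>\delta$ for some test $f$ in those chains.
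\end{definition}

A violation of obedience involves only two actions, which gives the next lemma.

\begin{lemma}\label{lem:audit}
For a $(d,\delta,\eps)$-stable receiver and rational $\theta$, the set $\calP_a^\theta$ has a $(2d,\delta)$-audit that accepts only beliefs in $\calP_a^{\theta+\eps}$.
\end{lemma}

After a rejection we must guess which test is wrong, and in which direction. Guessing a point of the chain directly would put an extra factor $\log(1/\delta)$ in the exponent. We instead guess an interval of the chain. Short intervals are more numerous, but an error on one of them yields more progress. Write $\KL(\mu\|\nu)=\sum_\omega\mu(\omega)\ln(\mu(\omega)/\nu(\omega))$.

\begin{lemma}\label{lem:moves}
Let $1/\eta$ be a positive integer and $\gamma=2^{-14}\eta^2$. Given a chain and a belief $\nu$ of full support, one can list $O(1/\eta)$ \emph{moves} $\nu\to\nu'$, each with a positive integer \emph{cost}, such that:
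\begin{enumerate}
\item At most $2^{j+1}$ moves have cost $j$.
\item If a belief $\mu$ has $|\ip f{\mu-\nu}|>\eta$ for some $f$ in the chain, then some move, of cost $j$ say, has $\KL(\mu\|\nu')\le\KL(\mu\|\nu)-\gamma j$.
\item Each move multiplies $\nu$ coordinatewise by a positive vector and normalizes. The length of this vector's encoding is polynomial in that of the chain and of $\eta$, independently of $\nu$.
\end{enumerate}
\end{lemma}

\subsection{A Dominating List of Beliefs}

The sender's objective can be treated as one more chain. Order the states as $1,\dots,n$, write $[i]=\{1,\dots,i\}$, and say that $\nu$ \emph{dominates} $\mu$ if $\nu([i])\ge\mu([i])$ for all $i$. By summation by parts, this implies $\ip c\nu\ge\ip c\mu$ for every nonincreasing $c$.

\begin{lemma}\label{lem:list}
Given a $(D,\delta)$-audit of $S$ and an order of the states, one can compute in time $n^{O(\delta^{-2}\log2D)}I^{O(1)}$ a list of accepted beliefs such that every $\mu\in S$ is dominated by a member of the list. Each member has encoding length polynomial in $I$ and $1/\delta$.
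\end{lemma}

Domination holds with no error. This is why the sender loses nothing, whatever the scale of her payoffs.

\subsection{Optimal Signaling Schemes}

We use these lists to generate the columns of a linear program.

\begin{proposition}\label{prop:general}
For each action $a$, let $S_a\subseteq\Delta(\Omega)$ have a $(D,\delta)$-audit. For each state, fix a \emph{default pair} $(e_\omega,a_\omega)$. In time $n^{O(\delta^{-2}\log2D)}I^{O(1)}$ one can compute a scheme with at most $n$ signals such that:
\begin{enumerate}
\item Each of its pairs $(\mu_i,a_i)$ is a default pair or is accepted by the audit of $S_{a_i}$.
\item Its value is at least that of every scheme made of default pairs and pairs $(\mu,a)$ with $\mu\in S_a$.
\end{enumerate}
\end{proposition}

Together with Lemma~\ref{lem:audit}, this gives our main theorem.

\begin{theorem}\label{thm:main}
For a $(d,\delta,\eps)$-stable receiver, an $\eps$-solution of \eqref{eq:ail} with at most $n$ signals can be computed deterministically in time
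\[
n^{O(\delta^{-2}\log 2d)}\,I^{O(1)},
\]
where the implied constants are absolute. In particular, for every continuous $R$ and every $\eps>0$, $\eps$-solutions of $R$-instances can be computed in polynomial time.
\end{theorem}

The tolerance can also be moved to the benchmark. Use $\theta=-\eps$ in Lemma~\ref{lem:audit}, and let $a_\omega$ be an exact best response at $e_\omega$. The output is then exactly obedient, and is at least as good as every scheme whose recommendations are optimal by a margin of $\eps$.

\section{Limits of Efficient Persuasion}\label{sec:limits}

A \emph{target instance} has a uniform prior and a sender who receives $1$ from one action $a^*$ and $0$ from the others. Thus $V=1$ is what [AIL] call full persuasion. The exponential time hypothesis (ETH) of Impagliazzo and Paturi (2001) asserts that, for some $s>0$, 3SAT with $N$ variables cannot be solved in time $O(2^{sN})$. The proofs for this section are in Appendix~\ref{ap:limits}.

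\begin{theorem}\label{thm:lower}
Under ETH there are constants $c,\eps_0>0$ such that the following holds for all fixed $d\ge2$ and $0<\eps\le\eps_0$. For maximin receivers with $d$ scenarios and payoffs in $[-1,1]$, no algorithm running in time $O(I^{c\,\eps^{-2}\log d})$ distinguishes target instances with $V=1$ from those with $\calP_{a^*}^\eps=\emptyset$.
\end{theorem}

The exponent in Theorem~\ref{thm:main} is therefore optimal in both parameters, even if the sender would settle for any positive fraction of $V$. This includes $d=1$, because two tests $f,f'$ can be replaced by the chain $f/2\le(1+f')/2$.

Next we show that $\eps$ cannot be set to zero.

\begin{proposition}\label{prop:np}
For $\rho(\mu,a)=\E_\mu[u(\omega,a)]-\sqrt{\mathrm{Var}_\mu(g(\omega,a))}$, it is NP-hard to distinguish target instances with $V\ge1/6$ from those with $V=0$.
\end{proposition}

\section{Quasiconvex Preferences}\label{sec:qc}

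Theorem~\ref{thm:lower} concerns one family of receivers. We now classify all of them. Recall that $R$ is \emph{quasiconvex} if a mixture of two lotteries is never strictly better than both. For a choice between one risky and one safe action, this implies the convexity assumption of [AIL]. The \emph{extension complexity} of a polytope is the least number of inequalities defining a polyhedron that projects onto it.

\begin{theorem}\label{thm:qc}
For continuous $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is quasiconvex.
\item For every $\eps>0$ there is a $C$ such that every $R$-instance has an $\eps$-solution with at most $C$ signals per action.
\item There is a $c$ such that, for every $\eps>0$, there is a $C$ with the following property. For every $R$-instance and action $a$, some polytope $Q_a$ of extension complexity at most $C(n+m)^c$ satisfies
\[
\conv(\calP_a)\subseteq Q_a\subseteq\conv(\calP_a^\eps).
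\]
\end{enumerate}
They imply the next statement, and under ETH are equivalent to it.
\begin{enumerate}
\item[4.] There is a $c$ such that, for every $\eps>0$, $\eps$-solutions of $R$-instances can be computed in time $O(I^c)$.
\end{enumerate}
If $R$ is quasiconvex, statement 3 holds with $c=1$. Otherwise, for some fixed $\eps>0$ and arbitrarily large $n$, more than $n/4$ signals can be needed for one action.
\end{theorem}

The proof is in Appendix~\ref{ap:qc}. Under quasiconvexity, obedience becomes a convex condition once the lottery of the recommended action is roughly known. Without it, the receiver's preferences can force an expectation to be near one of two values. A hashing construction turns this possibly very weak constraint into a choice from an arbitrarily large alphabet.

Mean-standard deviation utility is convex in the lottery, so it falls on the easy side. Maximin utility does not. Neither does rank-dependent utility whose increasing weighting function $w$ is strictly concave on some interval, as the inverse-S weights of prospect theory are. To see this, note that on the prizes $0,\frac12,1$ the utility is $\frac12(w(p_1)+w(p_2))$, where $p_1\ge p_2$ are tail probabilities. Mixing two distinct indifferent pairs from that interval strictly raises it.

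For non-quasiconvex $R$, we leave open whether polytopes $Q_a$ of polynomial extension complexity exist when the exponent may depend on $\eps$. Theorem~\ref{thm:main} does not require them.

\section{Broader Applicability}

Proposition~\ref{prop:general} assumes nothing about the sets $S_a$ beyond an audit, so it also applies to discontinuous utilities. For value-at-risk, $\rho(\mu,a)=-q_\alpha(\mu,a)$, where $q_\alpha$ is the $\alpha$-quantile of the loss. For $\delta<\min(\alpha,1-\alpha)$, accept $\nu$ if $q_{\alpha-\delta}(\nu,a)\le q_{\alpha+\delta}(\nu,b)$ for all $b$. Otherwise name the distribution functions of $a$ and an offending $b$. If both were within $\delta$ of those under some $\mu\in\calP_a$, we would have
\[
q_{\alpha-\delta}(\nu,a)\le q_\alpha(\mu,a)\le q_\alpha(\mu,b)\le q_{\alpha+\delta}(\nu,b).
\]
So this is a $(2,\delta)$-audit of $\calP_a$, and we obtain a polynomial-time scheme with the tolerance placed on the confidence level.

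Similarly, suppose that a public signal must persuade every member of a group of $(d,\delta,\eps)$-stable receivers to take one action. An audit need only name two actions of one dissenting member. The exponent is then independent of the size of the group.

\appendix

\section{Proofs from Section~\ref{sec:alg}}\label{ap:alg}

\begin{proof}[Proof of Lemma~\ref{lem:audit}]
Let $\tilde\rho$ be the estimate of $\rho$. Accept $\nu$ if $\tilde\rho(\nu,b)-\tilde\rho(\nu,a)\le\theta+\eps/2$ for all $b\ne a$. The true differences are then at most $\theta+3\eps/4$.

Otherwise some $b$ has $\rho(\nu,b)-\rho(\nu,a)>\theta+\eps/4$, and we name the chains of $a$ and $b$. At any $\mu\in\calP_a^\theta$ this difference is at most $\theta$. So one of the two utilities differs by more than $\eps/8$ between $\mu$ and $\nu$, and stability gives the required test.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
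Choose $J$ with $4/\eta\le2^J<8/\eta$. Add $\mathbf 0$ and $\mathbf 1$ to the chain, and subdivide the segment between each two consecutive tests into $2^J$ equal parts. For $0\le i\le 2^J$, let $f_i$ be the first test of the refined chain with $\ip{f_i}\nu\ge i2^{-J}$. Then $f_0=\mathbf 0$, $f_{2^J}=\mathbf 1$, and $\ip{f_i}\nu\le(i+1)2^{-J}$.

For $1\le j\le J$, the \emph{increments of level $j$} are the $2^j$ tests
\[
g=f_{(i+1)2^{J-j}}-f_{i2^{J-j}},\qquad 0\le i<2^j .
\]
They satisfy $\ip g\nu\le2^{1-j}$. Put $\eta_j=\eta/(2j(j+1))$ and $\lambda_j=2^{j-3}\eta_j\le1/4$. The moves of cost $j$ are
\[
\nu'(\omega)=\frac{\nu(\omega)(1+\lambda g(\omega))}{1+\lambda\ip g\nu},\qquad \lambda=\pm\lambda_j,\quad g\text{ of level }j .
\]
Properties 1 and 3 hold by construction.

Suppose $|\ip f{\mu-\nu}|>\eta$. For some $i$ we have $f_i\le f\le f_{i+1}$, and $\ip{f_{i+1}-f_i}\nu\le\eta/2$. Hence $\ip{f_{i+1}}{\mu-\nu}>\eta/2$ or $\ip{f_i}{\mu-\nu}<-\eta/2$. The test in question is neither $\mathbf 0$ nor $\mathbf 1$. By the binary expansion of its index, it is a sum of increments with at most one from each level. Since $\sum_j\eta_j<\eta/2$, some increment $g$ of some level $j$ has
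\[
x:=|q-p|>\eta_j,\qquad\text{where } p=\ip g\nu,\quad q=\ip g\mu .
\]
Give $\lambda$ the sign of $q-p$. We use $t-t^2\le\ln(1+t)\le t$ for $|t|\le1/4$, together with $g^2\le g$ and $\lambda_jp\le\eta_j/4$:
\begin{align*}
\KL(\mu\|\nu)-\KL(\mu\|\nu')&=\ip{\ln(1+\lambda g)}\mu-\ln(1+\lambda p)\\
&\ge\lambda_jx-\lambda_j^2(p+x)\ \ge\ \frac{\lambda_j\eta_j}2\ =\ \frac{2^j\eta^2}{64j^2(j+1)^2}.
\end{align*}
This is at least $\gamma j$, because $j^3(j+1)^22^{-j}$ is largest at $j=7$, where it is below $256$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $\eta=\delta/2$, let $\gamma$ be as in Lemma~\ref{lem:moves}, and let $B=\lceil\log_2n\rceil/\gamma$. For a belief $\nu$, define $\nu^+$ by
\[
\nu^+([i])=\min\{1,\nu([i])+\eta\},\qquad 1\le i\le n .
\]
It arises from $\nu$ by moving mass at most $\eta$ to state $1$. Thus $|\ip f{\nu^+-\nu}|\le\eta$ for every test $f$.

\emph{The tree.} The root is the uniform belief. At a node $\nu$, audit $\nu^+$. If it is accepted, add it to the list and select the chain of indicators of $[1],\dots,[n]$. Otherwise select the named chains. The children of $\nu$ are the results of all moves for the selected chains that keep the total cost from the root at most $B$.

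\emph{Size.} Give a node of total cost $c$ the weight $(16D)^{-c}$. The children of a node together have at most $\sum_{j\ge1}D2^{j+1}(16D)^{-j}\le2/7$ times its weight. The total weight is therefore at most $2$, and there are at most $2(16D)^B=n^{O(\delta^{-2}\log2D)}$ nodes. Each node is a normalized product of at most $B$ multipliers, which bounds its encoding length.

\emph{Correctness.} Suppose that no listed belief dominates $\mu\in S$. We claim that at every node $\nu$, some selected test has $|\ip f{\mu-\nu}|>\eta$. If $\nu^+$ is rejected, this follows from the audit and $\delta-\eta=\eta$. If it is accepted, then $\mu([i])>\nu^+([i])$ for some $i$. This forces $\nu^+([i])<1$, so $\mu([i])>\nu([i])+\eta$.

Starting at the root, repeatedly take the move that Lemma~\ref{lem:moves} provides for $\mu$. Relative entropy is nonnegative and starts at no more than $\ln n$. So the total cost never exceeds $(\ln n)/\gamma\le B$, and each move leads to a child. This gives an infinite descending path in a finite tree, a contradiction.
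\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
For a finite set $\mathcal L$ of pairs that contains the default pairs, let $W(\mathcal L)$ be the best value of a scheme using only these pairs. This is a linear program with $n$ equality constraints, and by duality
\begin{equation}\label{eq:dual}
W(\mathcal L)=\min\{\ip y{\mu^*}:\ \ip{v_a-y}\nu\le0\text{ for all }(\nu,a)\in\mathcal L\}.
\end{equation}
Let $L_{a,\pi}$ be the list of Lemma~\ref{lem:list} for $S_a$ and the order $\pi$. Call $y$ \emph{certified} if it satisfies the constraints of the default pairs and, for each $a$, there is an order $\pi$ along which $v_a-y$ is nonincreasing and such that $\ip{v_a-y}\nu\le0$ for all $\nu\in L_{a,\pi}$.

By domination, a certified $y$ has $\ip{v_a-y}\mu\le0$ for all $\mu\in S_a$. So every scheme in statement 2 has value at most
\[
U=\min\{\ip y{\mu^*}:y\text{ certified}\}.
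\]
The certified vectors form a finite union of polyhedra, defined by inequalities of length polynomial in $I$ and $1/\delta$. The constant vector $\max v$ is certified, and $U\ge\min v$. Consequently $U$ is a rational with denominator at most $2^\Lambda$, for a known $\Lambda$ polynomial in $I$ and $1/\delta$. The same holds for $W(\mathcal L)$ whenever $\mathcal L$ consists of the default pairs and pairs from the lists.

We bisect, maintaining $W(\mathcal L)\ge z_-$ and $U\le z_+$. Initially $\mathcal L$ consists of the default pairs, $z_-=\min v$, and $z_+=\max v$. For the midpoint $z$, let $Y$ be the polyhedron defined by $\ip y{\mu^*}\le z$ and the constraints of all default pairs and all lists.

The ellipsoid method finds a point of a polyhedron, or declares it empty, in time and with a number of separation queries polynomial in the dimension and the length of a single inequality (Gr\"otschel et al.\ 1988, Theorem~6.4.1). Run it on $Y$. Given a query $y$, sort each $v_a-y$ and compute the $m$ corresponding lists. Check their constraints, the default constraints, and $\ip y{\mu^*}\le z$. Return a violated inequality if there is one, and otherwise stop.

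If we stop, or the method outputs a point of $Y$, we have a certified $y$ with $\ip y{\mu^*}\le z$. Set $z_+=z$. If the method declares $Y$ empty, the same run is valid for the polyhedron defined by the returned inequalities alone, which is therefore empty too. Add the returned pairs to $\mathcal L$. By \eqref{eq:dual} we may set $z_-=z$.

After polynomially many rounds, $U-W(\mathcal L)\le z_+-z_-<2^{-2\Lambda}$. The bound on denominators then gives $W(\mathcal L)\ge U$. A basic optimal solution for $\mathcal L$ has at most $n$ signals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:general} to $S_a=\calP_a$, with the audits of Lemma~\ref{lem:audit}. Let $a_\omega$ maximize $\tilde\rho(e_\omega,\cdot)$, so that the default pairs are $\eps/4$-obedient. The last assertion follows from Section~\ref{sec:lot}.
\end{proof}

\section{Proofs from Section~\ref{sec:limits}}\label{ap:limits}

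All reductions start from a formula with $N$ variables and $O(N^3)$ clauses of three literals.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor\log_2d\rfloor$ and $p=2^{\ell-1}$. Let $\Sigma$ be the set of $2^\ell$ signed coordinate vectors in $\mathbb R^p$, identified with $\{0,1\}^\ell$. Let $k$ be the largest odd integer with $\sqrt{3k}<1/(24\eps)$. For small $\eps_0$ we have $k-1=\Theta(\eps^{-2})$.

If $X$ is a sum of $k$ independent uniform signs, H\"older's inequality gives $\E|X|\ge(\E X^2)^{3/2}/(\E X^4)^{1/2}\ge\sqrt{k/3}$. Hence $\alpha:=\E|X|/k>24\eps$.

\emph{Encoding.} Take $G=\lceil N/((k-1)\ell)\rceil$ groups of $k$ slots. A labeling $u\in\Sigma^{G\times k}$ encodes an assignment through the symbols $\mathrm{sgn}(u_{i1})u_{ij}$, $j\ge2$, where $\mathrm{sgn}$ is the sign of the nonzero coordinate. Each clause depends on at most six slots. Negating all labels in a group leaves the assignment unchanged.

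The states are pairs $(H,z)$ with $H=(H_1,\dots,H_k)\in(\{\pm1\}^p)^k$ and $z\in\{\pm1\}^G$. For $s\in\Sigma$, put $y_{ij,s}(H,z)=z_i\ip{H_j}s$. Let $\mu_u$ be the belief under which $H$ is uniform and $z_i$ is the sign of $\sum_j\ip{H_j}{u_{ij}}$. Then
\begin{equation}\label{eq:rac}
\ip{y_{ij,s}}{\mu_u}=\alpha\ip s{u_{ij}}.
\end{equation}
For $s=\pm u_{ij}$ this follows from symmetry among the $k$ summands. For other $s$, the sign $\ip{H_j}s$ is independent of $z_i$.

\emph{Actions.} The target pays zero. For each slot $ij$ there is an action with utility
\[
\min_{s\in\Sigma}\tfrac12(\alpha-\ip{y_{ij,s}}\mu).
\]
For each clause, and each falsifying labeling $s_1,\dots,s_r$ of its $r\le6$ slots $o_1,\dots,o_r$, there is an action with utility
\[
\tfrac1{12}\Big(\sum_{t=1}^r\ip{y_{o_t,s_t}}\mu-(r-1)\alpha\Big).
\]
These are maximin utilities with at most $d$ scenarios and payoffs in $[-1,1]$.

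If $u$ encodes a satisfying assignment, \eqref{eq:rac} shows that all these utilities are nonpositive at $\mu_u$. The average of $\mu_u$ over the $2^G$ ways of negating groups is the uniform prior. Thus $V=1$.

Conversely, let $\mu\in\calP_{a^*}^\eps$. Each slot has a label $s$ with $\ip{y_{ij,s}}\mu\ge\alpha-2\eps$. If these labels falsified a clause, the corresponding action would have utility at least $(\alpha-12\eps)/12>\eps$. So the formula is satisfiable.

The instance can be written down in time $O_{d,\eps}(N^{O(1)}2^{N/((k-1)\ell)})$. Choose $c$ so that $c\,\eps^{-2}\log d/((k-1)\ell)$ is always at most half the constant in ETH. Then decrease $\eps_0$ so that $c\,\eps^{-2}\log d\ge1$. An algorithm as in the statement would contradict ETH.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:np}]
The states are $(\iota,\sigma,t)\in[N]\times\{\pm1\}\times\{-1,0,1\}$. Define the following affine functions of $\mu$, with $x_{N+1}=L_{N+1}=0$:
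\[
x_i=N\,\E_\mu[\sigma\ind\{\iota=i\}],\qquad r_i=\frac{7+x_{i+1}}8,\qquad L_i=\frac{49+14x_{i+1}+L_{i+1}}{64}.
\]
Expanding $r_i^2$ gives
\begin{equation}\label{eq:sq}
L_1-x_1^2=\sum_{i=1}^N64^{1-i}(r_i^2-x_i^2).
\end{equation}
Impose the linear constraints $|x_i|\le r_i$, $\E_\mu t=x_1/4$, and $\E_\mu t^2=1/4+L_1/16$. For each clause also impose $\pm x_i\pm x_j\pm x_k\ge-2$, with the signs of its literals. By backward induction, these constraints imply $3/4\le r_i\le1$.

Write the constraints as inequalities $\ip c\mu\le0$, and for each create an action with $u=c$ and $g=t$. The target has $u=0$ and $g=t$. One further action has $u=-1/2$ and $g=0$.

The target is optimal exactly when the constraints hold and $\mathrm{Var}_\mu(t)=1/4+(L_1-x_1^2)/16$ is at most $1/4$. By \eqref{eq:sq}, the last condition means that $|x_i|=r_i$ for all $i$. The signs of the $x_i$ then satisfy the formula, since a falsified clause would have sum at most $-9/4$. So $V=0$ for an unsatisfiable formula.

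Given a satisfying assignment, set $x_i=\pm r_i$ accordingly for $i=N,\dots,1$. Let $\iota$ be uniform, let $\sigma$ have conditional mean $x_\iota$, and let $t$ be independent with the required moments. Such a $t$ exists because $|x_1|/4\le1/4+x_1^2/16\le1$. The resulting belief lies in $\calP_{a^*}$ and is at most $6\mu^*$ coordinatewise. Hence $V\ge1/6$.
\end{proof}

\section{Proofs from Section~\ref{sec:qc}}\label{ap:qc}

\subsection{Sufficiency of Quasiconvexity}

Take $\Phi$ and $\delta$ from \eqref{eq:mom} with $\eta=\eps/2$. Cover the range of $\Phi$ by finitely many closed rational cubes $Z$ of side at most $\delta$, each meeting the range. Let
\[
r_Z=\max\{R(F):\Phi(F)\in Z\},\qquad C_Z=\{\Phi(G):R(G)\le r_Z\}.
\]
The set $C_Z$ is convex by quasiconvexity. Let $K_Z$ be the convex hull of the cubes that meet $C_Z$. It is a rational polytope that contains $C_Z$ and lies within $\ell_\infty$-distance $\delta$ of it. All these objects depend only on $R$ and $\eps$. Define
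\[
Q_{a,Z}=\{\mu\in\Delta(\Omega):\Phi(F_{\mu,a})\in Z,\ \ \Phi(F_{\mu,b})\in K_Z\text{ for all }b\ne a\}.
\]
A belief $\mu\in\calP_a$ lies in $Q_{a,Z}$ for any $Z$ containing $\Phi(F_{\mu,a})$. On $Q_{a,Z}$, we have $\rho(\mu,a)\ge r_Z-\eps/2$ and $\rho(\mu,b)\le r_Z+\eps/2$ for $b\neq a$. Thus
\[
\calP_a\subseteq\bigcup_ZQ_{a,Z}\subseteq\calP_a^\eps .
\]

The cone over $Q_{a,Z}$ is given by $O_{R,\eps}(n+m)$ homogeneous inequalities $M_{a,Z}t\le0$, including $t\ge0$. As in Balas (1998), the polytope $Q_a=\conv(\bigcup_ZQ_{a,Z})$ consists of the sums $\sum_Zt_Z$ of total mass one with $M_{a,Z}t_Z\le0$. This proves statement 3 with $c=1$. Moreover, the linear program
\[
\max\Big\{\sum_{a,Z}\ip{v_a}{t_{a,Z}}:\ \sum_{a,Z}t_{a,Z}=\mu^*,\ \ M_{a,Z}t_{a,Z}\le0\text{ for all }a,Z\Big\}
\]
yields an $\eps$-solution with one signal for each nonzero $t_{a,Z}$. This proves statements 2 and 4. \qed

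\subsection{Encoding Constraints with an Arbitrary Preference}

For the rest of the appendix, $R$ is not quasiconvex.

\begin{lemma}\label{lem:gadget}
There is a $\kappa\in(0,1)$ such that, for every $\eta\in(0,1/2)$ and integer $W\ge1$, some $\eps>0$ has the following property. Suppose we are given rational requirements of two types:
\[
\text{\rm(L)}\ \ \ip c\mu\le0,\ \ c\in[-W,W]^\Omega;\qquad\qquad
\text{\rm(B)}\ \ \ip c\mu\in\{0,1\},\ \ c\in[-\kappa,1]^\Omega .
\]
Then one can build in polynomial time a target $R$-instance on $\Omega$, with $O_{R,\eta,W}(1)$ actions per requirement, such that:
\begin{enumerate}
\item Every belief meeting the requirements lies in $\calP_{a^*}$.
\item Every $\mu\in\calP_{a^*}^\eps$ has $\ip c\mu\le\eta$ for type {\rm(L)} and $\ip c\mu\notin[\eta,1-\eta]$ for type {\rm(B)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing $\eta$ and the requirements of type (L) by $W$, we may assume $W=1$. By continuity and density, there are finitely supported rational lotteries $F,G$ and a number $r$ such that $\phi(t)=R((1-t)F+tG)$ satisfies
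\[
\max\{\phi(0),\phi(1)\}<r<\max_{[0,1]}\phi .
\]
Every rational $\tau\in[0,1]^\Omega$ defines an action with lotteries $(1-\tau(\omega))F+\tau(\omega)G$ and utility $\phi(\ip\tau\mu)$.

Let $(s_0,s_1)$ be a component of $\{\phi>r\}$, and let $s=\inf\{t:\phi(t)>r\}$. Put $\kappa=s_0/2$, and fix a rational $\sigma$ with $0<3\sigma<\min(s,1-s)$. Define
\[
\phi_B(y)=\phi(s_0+(s_1-s_0)y)-r\ \text{ on }[-\kappa,1],\qquad \phi_L(y)=\phi(s+\sigma y)-r\ \text{ on }[-2,1].
\]
All arguments of $\phi$ here lie in $(0,1)$. We have $\phi_B(0)=\phi_B(1)=0$, and $\phi_L\le0$ on $[-2,0]$. Also, $\phi_B>0$ on $[\eta,1-\eta]$, and $\phi_L>0$ on some nondegenerate interval $[y_0,y_1]\subset(0,\eta)$. Choose $\eps>0$ so that the two functions are at least $3\eps$ on these respective intervals.

Choose a rational $t^*$ with $\zeta:=\phi(t^*)-r\in(0,\eps)$. Replace $s_0,s_1,s$ by rationals so close that the arguments stay in $(0,1)$ and $\phi_B,\phi_L$ change by less than $\zeta$.

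The target is $\tau\equiv t^*$, with utility $r+\zeta$. For type (B), add the action $\tau=s_0+(s_1-s_0)c$. For type (L), add the actions $\tau=s+\sigma(c-\theta)$, where $\theta$ runs over a rational grid on $[0,1]$ of mesh at most $y_1-y_0$.

If the requirements hold, all added actions have utility below $r+\zeta$. If a conclusion in part 2 fails, then either $\ip c\mu\in[\eta,1-\eta]$ for a requirement of type (B), or $\ip c\mu-\theta\in[y_0,y_1]$ for a requirement of type (L) and some grid point $\theta$. The corresponding action has utility above $r+3\eps-\zeta>r+\zeta+\eps$.
\end{proof}

Since $\kappa$ may be tiny, a requirement of type (B) can express only a bit that a single random state reveals with high probability. Whether a symbol equals a given value is such a bit, as we now show.

Fix a power of two $q$ with $1/(q-1)\le\kappa$. For $\ell\ge2$ let $U=\F_q^\ell$, and take $W=|U|+12$. Suppose that each state includes coordinates $h\in U\setminus\{0\}$ and $z\in\F_q^K$. A belief \emph{carries} the word $u\in U^K$ if, under it, $h$ is uniform and $z_i=h\cdot u_i$ for every slot $i\le K$. For $s\in U$, put
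\[
y_{i,s}=\frac{\ind\{h\cdot s=z_i\}-p}{1-p}\in[-\kappa,1],\qquad\text{where } p=\frac{q^{\ell-1}-1}{q^\ell-1}<\frac1q .
\]
If $\mu$ carries $u$, then $\ip{y_{i,s}}\mu=\ind\{s=u_i\}$. Such a belief meets the \emph{basic requirements}
\[
\ip{y_{i,s}}\mu\in\{0,1\}\ \text{ for all }i,s,\qquad\qquad\sum_{s\in U}\ip{y_{i,s}}\mu\ge1\ \text{ for all }i .
\]

Conversely, impose these through Lemma~\ref{lem:gadget} with $\eta\le1/(|U|+1)$, and let $\mu\in\calP_{a^*}^\eps$. Each sum is at least $1-\eta\ge|U|\eta$, so one of its terms is at least $\eta$ and hence exceeds $1-\eta$. Thus there is a word $\hat u$ with
\begin{equation}\label{eq:decode}
\ip{y_{i,\hat u_i}}\mu>1-\eta\quad\text{for all }i .
\end{equation}

\subsection{Necessity of Quasiconvexity}

\paragraph{Statement 2 fails.}
Let $\Omega=\F_2^N$ and $\eta=1/4$. For each $w\in\F_2^N$, impose type (B) on $c(\omega)=\ind\{w\cdot\omega=1\}$. Full revelation gives $V=1$.

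Any $\mu\in\calP_{a^*}^\eps$ has $|\E_\mu(-1)^{w\cdot\omega}|>1/2$ for all $w$. By Parseval's identity, $\max_\omega\mu(\omega)\ge\sum_\omega\mu(\omega)^2>1/4$. Under the uniform prior, a signal with this posterior has probability below $4/n$. So an $\eps$-solution needs more than $n/4$ signals recommending $a^*$.

\paragraph{Statement 3 fails.}
We use two results of Braun et al.\ (2015, Theorem~1 and Section~3).
\begin{itemize}
\item If a polytope $Q$ contains points $\mu_x$ and satisfies inequalities $1+\ip{c_w}\mu\ge0$, its extension complexity is at least the nonnegative rank of the matrix $(1+\ip{c_w}{\mu_x})$, minus one.
\item There is a $c_0>0$ such that, for large $N$, the following holds. A nonnegative matrix indexed by $x,w\in\{0,1\}^N$, with entry $2$ when $\ip xw=0$ and entry $1$ when $\ip xw=1$, has nonnegative rank at least $2^{c_0N}$.
\end{itemize}

Fix $k\ge2$ and $\ell=4k$. Let $T$ be large, and put $r=kT\log_2q$. A Hamming ball of radius $T/2$ in $U^T$ has at most $2^T|U|^{T/2}\le|U|^{3T/4}$ words, and $|U|^{T/4}=2^r$. Greedy selection therefore gives a code $\Gamma:\{0,1\}^r\to U^T$ whose distinct words differ in more than $T/2$ places.

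Use $K=kT$ slots, indexed by $(i,t)\in[k]\times[T]$. The states are $(h,z,\iota_1,\iota_2,\xi_1,\xi_2)$, with $\iota_e\in[k]$ and $\xi_e\in\{0,1\}^r$. Impose the basic requirements and, as requirements of type (L),
\begin{gather}
\Prob_\mu(\iota_1=i,\iota_2=i')=1/k^2,\label{eq:unif}\\
\ip{y_{(i,t),s}}\mu+\Prob_\mu(\iota_e=i,\ \Gamma(\xi_e)_t\ne s)\le1,\label{eq:cons}
\end{gather}
for all $i,i',t,s$ and $e\in\{1,2\}$. Take $\eta=1/(|U|+33k^4)$. Then $\eps$ does not depend on $T$, and $n+m=O_{R,k}(2^{3r})$.

For $x=(x^1,\dots,x^k)\in\{0,1\}^{kr}$, let $\mu_x$ carry the word $(\Gamma(x^1),\dots,\Gamma(x^k))$, with $h,\iota_1,\iota_2$ independent and uniform and $\xi_e=x^{\iota_e}$. It meets all requirements, so $\mu_x\in\calP_{a^*}$. For $w=(w^1,\dots,w^k)\in\{0,1\}^{kr}$, put
\[
c_w=\prod_{e=1}^2\big(1-k\,\ind\{\ip{\xi_e}{w^{\iota_e}}>0\}\big).
\]
Then $|c_w|\le k^2$ and $\ip{c_w}{\mu_x}=(1-Z)^2$, where $Z$ counts the indices $i$ with $\ip{x^i}{w^i}>0$.

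Now let $\mu\in\calP_{a^*}^\eps$. By \eqref{eq:decode} and \eqref{eq:cons},
\[
\Prob_\mu(\iota_e=i,\ \Gamma(\xi_e)_t\ne\hat u_{(i,t)})\le2\eta .
\]
Let $\Gamma(\hat x^i)$ be a codeword nearest to $(\hat u_{(i,t)})_t$. Every other codeword differs from $(\hat u_{(i,t)})_t$ in at least $T/4$ places. Averaging over $t$ gives $\Prob_\mu(\iota_e=i,\ \xi_e\ne\hat x^i)\le8\eta$. Hence $\xi_e=\hat x^{\iota_e}$ for both $e$, except with probability at most $16k\eta$. Since each equation in \eqref{eq:unif} holds to within $\eta$,
\[
\ip{c_w}\mu\ge\ip{c_w}{\mu_{\hat x}}-32k^3\eta-k^4\eta\ge-1 .
\]

Any polytope between $\conv(\calP_{a^*})$ and $\conv(\calP_{a^*}^\eps)$ thus contains all $\mu_x$ and satisfies all inequalities $1+\ip{c_w}\mu\ge0$. The matrix $1+(1-Z)^2$ has the required entries, so the extension complexity is at least $2^{c_0kr}-1$. Taking $k>3c/c_0$ and letting $T\to\infty$ rules out any given exponent $c$.

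\paragraph{Statement 4 fails under ETH.}
Fix $\ell\ge2$. Let $M$ be the companion matrix of an irreducible polynomial of degree $\ell$ over $\F_q$, so that $M$ has no eigenvalue in $\F_q$. Use $\lceil N/(\ell\log_2q)\rceil$ pairs of slots. A pair of labels $(u_i,u_i')$ encodes $\ell\log_2q$ variables through $x_i=u_i'-Mu_i$. Each clause depends on at most six slots.

The states are the pairs $(h,z)$. Impose the basic requirements, with $\eta=1/(|U|+8)$. For every falsifying labeling $s_1,\dots,s_r$ of the slots $o_1,\dots,o_r$ of a clause, also require
\[
\sum_{t=1}^r\ip{y_{o_t,s_t}}\mu\le r-1 .
\]
If $\calP_{a^*}^\eps$ is nonempty, the word in \eqref{eq:decode} satisfies the formula, because $r(1-\eta)>r-1+\eta$ for $r\le6$.

Conversely, given a satisfying assignment $(x_i)$, draw the $u_i$ independently and uniformly, and set $u_i'=x_i+Mu_i$. The belief carrying this word lies in $\calP_{a^*}$. For every $h\ne0$, the vectors $h$ and $M^\top h$ are linearly independent, so $(h\cdot u_i,h\cdot u_i')$ is uniform on $\F_q^2$. These beliefs therefore average to the uniform prior, and $V=1$.

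The instance has $O_{R,\ell}(2^{2N/\ell})$ states and $O_{R,\ell}(N^3)$ actions, and $\eps$ depends only on $R$ and $\ell$. Statement 4 would solve 3SAT in time $O_{R,\ell}(2^{c'N/\ell})$ for every $\ell$, with $c'$ independent of $\ell$. This contradicts ETH and completes the proof of Theorem~\ref{thm:qc}. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Alth\"ofer I (1994) On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.} 199.
\item Ambainis A, Leung D, Man\v{c}inska L, Ozols M (2008) Quantum random access codes with shared randomness. arXiv:0810.2937.
\item Anunrojwong J, Iyer K, Lingenbrink D (2024) Persuading risk-conscious agents: A geometric approach. \emph{Oper. Res.} 72. arXiv:2208.03758.
\item B\u{a}doiu M, Har-Peled S, Indyk P (2002) Approximate clustering via core-sets. \emph{Proc. STOC}.
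\item Balas E (1998) Disjunctive programming: Properties of the convex hull of feasible points. \emph{Discrete Appl. Math.} 89.
\item Bhaskar U, Cheng Y, Ko YK, Swamy C (2016) Hardness results for signaling in Bayesian zero-sum and network routing games. \emph{Proc. EC}.
\item Braun G, Fiorini S, Pokutta S, Steurer D (2015) Approximation limits of linear programs (beyond hierarchies). \emph{Math. Oper. Res.} 40. arXiv:1204.0957.
\item Carr R, Vempala S (2002) Randomized metarounding. \emph{Random Structures Algorithms} 20.
\item Chen Y (2026) Bayesian persuasion with a risk-conscious receiver. arXiv:2605.12094.
\item Cheng Y, Cheung HY, Dughmi S, Emamjomeh-Zadeh E, Han L, Teng SH (2015) Mixture selection, mechanism design, and signaling. \emph{Proc. FOCS}.
\item Gr\"otschel M, Lov\'asz L, Schrijver A (1988) \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.
\item Hardt M, Rothblum GN (2010) A multiplicative weights mechanism for privacy-preserving data analysis. \emph{Proc. FOCS}.
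\item Impagliazzo R, Paturi R (2001) On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62.
\item Kamenica E, Gentzkow M (2011) Bayesian persuasion. \emph{Amer. Econom. Rev.} 101.
\item Lipton RJ, Markakis E, Mehta A (2003) Playing large games using simple strategies. \emph{Proc. EC}.
\item Pardalos PM, Vavasis SA (1991) Quadratic programming with one negative eigenvalue is NP-hard. \emph{J. Global Optim.} 1.
\end{list}

\end{document}
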